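\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newcommand{\gk}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\hk}{\mathfrak{h}}
\newcommand{\nk}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\spo}{\mathfrak{spo}}
\newcommand{\Uk}{\mathfrak{U}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\uS}{\underline{S}}
\newcommand{\uD}{\underline{\Delta}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
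\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Quantum supersymmetric Shimura operators and Okounkov polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sahi and Zhu computed the spectrum of the Shimura operators for the superpair $(\gl(2p|2q),\gl(p|q)\oplus\gl(p|q))$ and raised the quantum version of the problem.

We solve the quantum problem for the Hermitian symmetric superpairs of types $\gl$, $\osp$, $D(2,1;\alpha)$ and $F(3|1)$, in the completely reducible range and with a twist by an arbitrary character. The eigenvalues are Okounkov's Type \textit{BC} interpolation Macdonald polynomials. One argument treats all cases. It also applies to two families of spherical pairs that are not symmetric, where the Macdonald parameter $t$ is negative.
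\end{abstract}

\maketitle

\section{Introduction}

On a Hermitian symmetric space, the Schmid decomposition singles out a basis of the invariant differential operators. This basis is due to Shimura \cite{Sh}, who asked for its spectrum. Sahi and Zhang \cite{SZ} expressed the answer through the $q\to1$ limit of the Type \textit{BC} interpolation polynomials of Okounkov \cite{Ok}. Building on \cite{Zh}, Sahi and Zhu \cite{SZh} obtained a similar result for the superpair $(\gl(2p|2q),\gl(p|q)\oplus\gl(p|q))$. They left open the general pairs of type $\gl$, four further types of pairs coming from Jordan superalgebras, and the quantum version of the problem.

Theorem~\ref{thm:A} below settles the quantum version for all these types at once. It also shows that the result does not depend on the pair being symmetric.

Let $\gk=\nk^-\oplus\kk\oplus\nk^+$ be one of the graded Lie superalgebras in Table~\ref{tab}. In Cases I--V the pair $(\gk,\kk)$ is Hermitian symmetric. In Cases VI and VII the nilradicals $\nk^\pm$ are not abelian. Let $\bU\supseteq\bL$ be the quantized enveloping algebras of $\gk\supseteq\kk$. A character $\chi$ of $\kk$ gives a one-dimensional $\bL$-module $\F_\chi$, and the algebra of invariant operators on the corresponding line bundle is
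\[
\D_\chi:=\End_{\bU}(\bU\otimes_{\bL}\F_\chi)^{\mathrm{op}}.
\]
The quantum nilradical $\bN^+$ is a multiplicity-free sum of $\bL$-modules $W_\mu$, indexed by a set $\cP$ of partitions. Contracting $W_\mu$ with its dual in $\bN^-$ gives the \emph{quantum Shimura operator} $D_\mu\in\bU$, and the images of the $D_\mu$ form a basis of $\D_\chi$ (Section~\ref{sec:Sh}). For $\lambda\in\cP$, the generalized Verma module $I_\lambda$ induced from $W_\lambda\otimes\F_\chi$ contains a unique line $\F\omega_\lambda$ on which $\bL$ acts by $\chi$.

\begin{main}\label{thm:A}
For every pair in Table~\ref{tab}, every $\chi$, and all $\lambda,\mu\in\cP$,
\[
D_\mu\,\omega_\lambda=k_\mu\,P^*_\mu(\lambda;q,t,a)\,\omega_\lambda .
\]
Here $P^*_\mu$ is Okounkov's polynomial \eqref{eqn:Ok}, the parameters $q,t$ are those of Table~\ref{tab}, and $a$ and $k_\mu$ are given in Eqs.~\eqref{eqn:a} and \eqref{eqn:k}.
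\end{main}

We derive two further results from this. Write $\cH(k,l)$ for the set of partitions with $\lambda_{k+1}\le l$. Let $\sS_{k,l}$ be the ring of Laurent polynomials $f$ in $X_1,\dots,X_k,Y_1,\dots,Y_l$ that are symmetric in each set of variables, are invariant under inverting any variable, and satisfy (when $k,l>0$)
\begin{equation}\label{eqn:quasi}
f\big|_{X_1=q^{1/2}w,\;Y_1=t^{1/2}w}=f\big|_{X_1=q^{-1/2}w,\;Y_1=t^{-1/2}w}.
\end{equation}
The first result is a quantum Harish-Chandra isomorphism.

\begin{main}\label{thm:B}
Suppose we are in one of Cases \textup{I--V} and $\cP=\cH(k,l)$. For every $\chi$ there is an algebra isomorphism $\gamma_\chi:\D_\chi\to\sS_{k,l}$ such that each $\sD\in\D_\chi$ acts on $\omega_\lambda$ by the value of $\gamma_\chi(\sD)$ at the point \eqref{eqn:XY}.
\end{main}

\begin{main}\label{thm:C}
In Cases \textup{I} and \textup{II}, the center of $\bU$ maps onto $\D_\chi$ for every $\chi$.
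\end{main}

Let us outline the proof of Theorem~\ref{thm:A}.

The argument of \cite{SZh} lifts each Shimura operator to the center. This is a serious restriction: for $F(3|1)$, the $\gk$-invariant polynomials do not restrict onto the $\kk$-invariant ones \cite[Theorem~B]{RSS}. We make no such lift. Instead we vary $\chi$. The eigenvalues are polynomials in a parameter $z$ attached to $\chi$, and their constant terms depend only on the braided Hopf algebra $\bN^-$. The antipode of $\bN^-$ acts on each summand by a product over the boxes of a Young diagram. This leads to a binomial identity (Proposition~\ref{prop:binom}) that determines all the constant terms. The bar involution exchanges $z$ and $z^{-1}$, and so recovers the full eigenvalue of the first operator $D_{(1)}$. Finally, multiplication by $D_{(1)}$ obeys a Pieri rule whose off-diagonal coefficients do not depend on $z$, and this determines everything else.

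The modules $I_\lambda$ and the vanishing in Lemma~\ref{lem:van} are adapted from \cite{SZh}. Recovering interpolation polynomials from a Pieri recursion is a familiar device; see e.g.\ \cite{Sa}. Proposition~\ref{prop:binom} is a braided relative of the binomial formula of Faraut and Kor\'anyi \cite{FK}. The computation at $z=0$ solves a Capelli problem of the kind treated in \cite{SSS} for Jordan superalgebras and in \cite{LSS} for ordinary quantum groups. Theorem~\ref{thm:B} is a quantum counterpart, for Hermitian pairs, of the isomorphism in \cite{RSSS}. Theorem~\ref{thm:C} parallels \cite[Theorem~B]{SZh} and Letzter's theorem \cite{Le} for ordinary quantum symmetric pairs. Cases VI and VII appear to be new even when $\gk$ is a Lie algebra.

We do not treat roots of unity, the queer series, or the parameter values excluded in Subsection~\ref{subsec:pairs}.

The paper is organized as follows. Section~\ref{sec:prelim} collects the facts that we use. Section~\ref{sec:Sh} constructs the operators. In Section~\ref{sec:GVM} we study their action on $I_\lambda$, and in Section~\ref{sec:BC} we prove Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and \ref{thm:C} are proved in Section~\ref{sec:HC}. The appendix verifies the classical data behind Table~\ref{tab}.

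\section{Preliminaries}\label{sec:prelim}

We work over $\F=\C((\hbar))$ and write $v^x=e^{\hbar x}$ for $x\in\C$. Tensor products follow the sign rule. For a partition $\lambda$ we put $n(\lambda)=\sum_i(i-1)\lambda_i$, and $\lambda'$ is its transpose.

\subsection{The pairs}\label{subsec:pairs}
Fix a Cartan subalgebra $\hk\subseteq\kk$ and simple roots $\alpha_0,\alpha_1,\dots$ of $\gk$ such that the $\alpha_i$ with $i\ne0$ are the simple roots of $\kk$. The \emph{degree} of an element of the root lattice is its $\alpha_0$-coefficient. The invariant form is normalized in Appendix~\ref{app}. Let $c$ be the Casimir eigenvalue of $\kk$ on the degree one part of $\nk^+$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
&$\gk$&$\kk$&$\nk^+$&$\cP$&$q$&$t$&$c$\\ \hline
I&$\gl(V_1\oplus V_2)$&$\gl(V_1)\oplus\gl(V_2)$&$V_1\otimes V_2^*$&$\bigcap_i\cH(m_i,n_i)$&$v^2$&$v^2$&$M$\\
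II&$\spo(2m|2n)$&$\gl(m|n)$&$S^2V$&$\cH(m,\lfloor n/2\rfloor)$&$v^4$&$v^2$&$2M+2$\\
III&$\osp(m+2|2n)$&$\C\oplus\osp(m|2n)$&$V$&$\cH(2,0)$&$v^2$&$v^{M-2}$&$M$\\
IV&$D(2,1;-\theta)$&$\gl(2|1)$&$\C^{2|2}$&$\cH(1,1)$&$v^2$&$v^{2\theta}$&$0$\\
V&$F(3|1)$&$\C\oplus\osp(2|4)$&$\C^{6|4}$&$\cH(2,1)$&$v^2$&$v^3$&$3$\\ \hline
VI&$\osp(2m+1|2n)$&$\gl(m|n)$&$V\oplus\Lambda^2V$&$\cH(m,n)$&$v$&$-v$&$M$\\
VII&$\spo(2m+2|n)$&$\C\oplus\spo(2m|n)$&$V\oplus\C$&$\cH(2,0)$&$v^2$&$-v^{M}$&$M+2$\\ \hline
\end{tabular}
\medskip
\caption{The pairs and their parameters.}\label{tab}
\end{table}

In Case I we set $V_i=\C^{m_i|n_i}$ and $V=V_1\oplus V_2$. In Cases II, III, VI, VII, $V$ is the natural module of $\kk$. In all these cases $M=\dim V_{\bar0}-\dim V_{\bar1}$. The even part of $\spo(2m|n)$ is $\mathfrak{sp}(2m)\oplus\mathfrak{so}(n)$. We impose the following conditions.
\begin{itemize}
\item In Case III: $m\ge2$, $(m,n)\ne(2,0)$, and $M\notin\{0,-2,-4,\dots\}$.
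\item In Case IV: $\theta\ne1$ and $\theta\notin\mathbb{Q}_{\le0}$.
\item In Case VII: $m\ge1$ and $M\notin\{0,-2,-4,\dots\}$.
\end{itemize}
Write $q=v^\kappa$ and $t=\varepsilon v^\tau$ with $\varepsilon=\pm1$. The next statement is verified in Appendix~\ref{app}.

\begin{prop}\label{prop:cl}
As a $\kk$-module, $\Uk(\nk^+)=\bigoplus_{\lambda\in\cP}W^{\mathrm{cl}}_\lambda$, where the $W^{\mathrm{cl}}_\lambda$ are simple, have distinct highest weights, and have degree $|\lambda|$. Moreover:
\begin{enumerate}
\item If $\lambda\ne\emptyset$, then $W^{\mathrm{cl}}_\lambda\subseteq W^{\mathrm{cl}}_\mu W^{\mathrm{cl}}_{(1)}$ for some $\mu$ obtained from $\lambda$ by removing a box.
\item The Casimir eigenvalue of $\kk$ on $W^{\mathrm{cl}}_\lambda$ is $c_\lambda=c|\lambda|+2\kappa\,n(\lambda')-2\tau\,n(\lambda)$.
\item The antipode of $\Uk(\nk^+)$ acts on $W^{\mathrm{cl}}_\lambda$ by $(-1)^{|\lambda|}\varepsilon^{n(\lambda)}$.
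\end{enumerate}
\end{prop}

By the Chevalley automorphism, the same holds for the dual summands of $\Uk(\nk^-)$.

Let $\rho$ and $\rho_\kk$ be the Weyl vectors. Since $(2\rho,\alpha_i)=(\alpha_i,\alpha_i)$, and since $-\alpha_0$ is the highest weight of $(W^{\mathrm{cl}}_{(1)})^*$, every $\beta$ in the root lattice satisfies
\begin{equation}\label{eqn:rho}
(\beta,2\rho-2\rho_\kk)=c\deg\beta .
\end{equation}
A character of $\kk$ is a weight $\chi\in\hk^*$ with $(\chi,\alpha_i)=0$ for $i\ne0$. We set
\begin{equation}\label{eqn:a}
z=v^{2(\chi,\alpha_0)},\qquad a=v^{c+(\chi,\alpha_0)-\kappa/2},\qquad A=a^2q=v^{2c}z.
\end{equation}
As $z$ takes infinitely many values, a polynomial identity in $z$ that holds for all $\chi$ holds identically.

\subsection{Quantum supergroups}
The Hopf superalgebra $\bU$ is generated by $E_i$, $F_i$ and group-like elements $K_\beta$ ($\beta\in\hk^*$). With $K_i=K_{\alpha_i}$, the relations are
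\[
K_\beta K_{\beta'}=K_{\beta+\beta'},\quad K_\beta E_i=v^{(\beta,\alpha_i)}E_iK_\beta,\quad K_\beta F_i=v^{-(\beta,\alpha_i)}F_iK_\beta,\quad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{v-v^{-1}},
\]
together with the Serre relations, given by the radical of the Drinfeld pairing. Put $f_i=F_iK_i$. Then $\Delta E_i=E_i\otimes1+K_i\otimes E_i$ and $\Delta f_i=f_i\otimes1+K_i\otimes f_i$. Let $\bU^+$, $\bU^-$, $\bU^0$ be generated by the $E_i$, the $f_i$, and the $K_\beta$ respectively. The subalgebra $\bL$ is generated by $\bU^0$ and the $E_i,f_i$ with $i\ne0$. We write $S$ for the antipode and $\ad$ for the left adjoint action.

We use the following standard facts.
\begin{enumerate}
\item[(Q1)] We have $\bU=\bU^-\otimes\bU^0\otimes\bU^+$, and the $\hbar$-adic form of $\bU$ is a flat Hopf deformation of $\Uk(\gk)$ \cite{Ya}. There is an automorphism $\sigma$ with $E_i\mapsto F_i$, $F_i\mapsto\pm E_i$, $K_\beta\mapsto K_{-\beta}$. There is a bar involution that fixes $E_i,F_i$ and sends $\hbar\mapsto-\hbar$, $K_\beta\mapsto K_{-\beta}$.

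\item[(Q2)] For $\xi\in\bU^-$ of weight $-\beta$, define $\partial_i\xi\in\bU^-$ by
\[
\Delta\xi=K_\beta\otimes\xi+\sum_if_iK_{\beta-\alpha_i}\otimes\partial_i\xi+\cdots,
\]
where the omitted terms have at least two $f$'s in the first factor. If $\beta\ne0$ and all $\partial_i\xi$ vanish, then $\xi=0$; this is the nondegeneracy of the Drinfeld pairing. Moving $E_i$ through a monomial shows that, for some $\partial_i'\xi\in\bU^-$,
\begin{equation}\label{eqn:comm}
\ad(E_i)\xi=E_i\xi\mp v^{-(\alpha_i,\beta)}\xi E_i=\frac{-\partial_i\xi+(\partial'_i\xi)K_i^2}{v-v^{-1}} .
\end{equation}

\item[(Q3)] The universal $R$-matrix \cite{KT,Ya} yields the quantum Casimir operator, as in \cite[\S6.1]{Lu}. This is a formal sum $\Omega=1+\sum_{\beta>0}\Omega_\beta$ with $\Omega_\beta\in\bU^-_{-\beta}\bU^+_\beta$. On the $\nu$-weight space of a module of highest weight $\Lambda$ it acts by $v^{(\Lambda,\Lambda+2\rho)-(\nu,\nu+2\rho)}$. Each finite dimensional module $Q$ also yields a central element, which acts on a module of highest weight $\Lambda$ by $\sum_\nu(\sdim Q_\nu)v^{2(\Lambda+\rho,\nu)}$; see \cite{LWY}. Here $\sdim$ is the even dimension minus the odd dimension.

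\item[(Q4)] Finite dimensional simple modules of $\gk$ and $\kk$ deform to simple modules of $\bU$ and $\bL$ with the same characters \cite{Ge}. For the tensor modules of $\gl(m|n)$, which are all we need in that type, see also \cite{BKK}.
\end{enumerate}

\subsection{Quantum nilradicals}
Let $\bP^+$ (respectively $\bP^-$) be generated by $\bL$ and $E_0$ (respectively $f_0$). Let $\pr:\bP^\pm\to\bL$ be the Hopf projection that kills the extra generator, and put
\[
\bN^\pm=\{x\in\bP^\pm:(1\otimes\pr)\Delta x=x\otimes1\}.
\]
By the theorem of Radford and Majid \cite{Ra,Ma}, $\bN^\pm$ is an $\ad\bL$-stable subalgebra, $\bP^\pm=\bN^\pm\otimes\bL$, and $\bN^\pm$ is a Hopf algebra in the braided category of Yetter--Drinfeld modules over $\bL$. Its coproduct and antipode are the $\bL$-linear maps
\begin{equation}\label{eqn:rad}
\uD x=x^{(1)}\otimes x^{(2)}=x_{(1)}S(\pr x_{(2)})\otimes x_{(3)},\qquad \uS x=\pr(x_{(1)})S(x_{(2)}).
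\end{equation}
If $\mathsf m$ denotes the product and $\Psi$ the braiding, then $\uS\mathsf m=\mathsf m\Psi(\uS\otimes\uS)$.

Let $\bN^\pm_d$ be the part of degree $\pm d$. The spaces $\ad(\bL)E_0$ and $\ad(\bL)f_0$ lie in $\bN^\pm$ and, together with $\bL$, generate $\bP^\pm$. Hence they equal $\bN_1^\pm$ and generate $\bN^\pm$. Since $\ad(F_i)E_0=0=\ad(E_i)f_0$ for $i\ne0$, we have $\bN^\pm\subseteq\bU^\pm$. Therefore
\begin{equation}\label{eqn:PBW}
\bU^\pm=\bN^\pm\otimes(\bU^\pm\cap\bL),\qquad \bU=\bN^-\otimes\bN^+\otimes\bL .
\end{equation}
The same construction in the $\hbar$-adic algebra gives a $\C[[\hbar]]$-lattice in $\bN^\pm$. Modulo $\hbar$ this lattice becomes $\Uk(\nk^\pm)$, with its adjoint $\kk$-action and its usual antipode.

\subsection{Okounkov polynomials}\label{subsec:Ok}
Let $\mu$ have at most $\ell$ rows. Okounkov's polynomial is
\begin{equation}\label{eqn:Ok}
P^*_\mu(x;q,t,a)=\sum_T\psi_T(q,t)\prod_{(i,j)\in\mu}\left(x_{T(i,j)}+x_{T(i,j)}^{-1}-y_{ij}-y_{ij}^{-1}\right),\qquad y_{ij}=aq^{j-1}t^{2-i-T(i,j)}.
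\end{equation}
The sum runs over reverse tableaux of shape $\mu$ with entries at most $\ell$, and $\psi_T$ is Macdonald's weight. The parameter $s$ of \cite{Ok} is $at^{1-\ell}$. We write $P^*_\mu(\lambda)$ for the value at $x_i(\lambda)=aq^{\lambda_i}t^{1-i}$.

\begin{thm}[\cite{Ok}; see also \cite{Rai}]\label{thm:Ok}
The Laurent polynomial $P^*_\mu$ is invariant under permutations and inversions of the $x_i$. Its top homogeneous term is the Macdonald polynomial $P_\mu(x;q,t)$, and $P^*_\mu(\lambda)=0$ unless $\mu\subseteq\lambda$. Only the tableau $T(i,j)=\mu'_j-i+1$, for which $\psi_T=1$, contributes to $P_\mu^*(\mu)$.
\end{thm}

The value $P^*_\mu(\lambda)$ does not depend on $\ell$: if $\lambda_\ell=0$, then a tableau containing $\ell$ has a zero factor at the box $(1,1)$.

These polynomials are regular at the parameters of Table~\ref{tab}. Outside Cases III and VII we have $q^it^j\ne1$ for all $i,j\ge0$ not both zero, so each $\psi_T$ is regular. In Cases III and VII we always take $\ell=2$. Then $\psi_T$ can only have poles where $q^it=1$ with $i\ge1$, and this does not occur.

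We put $J_\mu(\lambda)=k_\mu P^*_\mu(\lambda)$, where
\begin{equation}\label{eqn:k}
k_\mu=\frac{(aq)^{|\mu|}\,q^{2n(\mu')}\,t^{-n(\mu)}}{\prod_{(i,j)\in\mu}\bigl(1-q^{\mu_i-j+1}t^{\mu'_j-i}\bigr)} .
\end{equation}
We also define
\[
B(\lambda)=\sum_{(i,j)\in\lambda}q^{j-1}t^{1-i},\qquad B^*(\lambda)=\sum_{(i,j)\in\lambda}q^{1-j}t^{i-1},
\]
and we let $\mathsf e_r(\lambda)$ be the $r$-th elementary symmetric function of the numbers $q^{1-j}t^{i-1}$, $(i,j)\in\lambda$.

\begin{lem}\label{lem:J}
Each $J_\mu(\lambda)$ is a polynomial in $A$. Denote its constant term by $J^0_\mu(\lambda)$.
\begin{enumerate}
\item We have $J^0_\mu(\mu)=1$. On partitions with at most $\ell$ rows, $J^0_\mu$ is a polynomial in the $\mathsf e_r$ of degree at most $|\mu|$, where $\deg\mathsf e_r=r$.
\item $J_{(1)}=B^*-AB$.
\item $(J_{(1)}-J_{(1)}(\mu))J_\mu=\sum_{|\nu|=|\mu|+1}a_{\mu\nu}J_\nu$, with coefficients $a_{\mu\nu}$ independent of $A$.
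\end{enumerate}
\end{lem}

\begin{proof}
Put $w_i=a/x_i$, so that $w_i(\lambda)=q^{-\lambda_i}t^{i-1}$. After multiplication by $a$, the factor of $(i,j)$ in Eq.~\eqref{eqn:Ok} is linear in $a^2$, with constant term $w_{T(i,j)}-q^{1-j}t^{T(i,j)+i-2}$. Thus $J_\mu(\lambda)$ is a polynomial in $A$, and $J^0_\mu$ is a symmetric polynomial in $w$ of degree at most $|\mu|$. The identity
\[
\sum_i\bigl(w_i(\lambda)^r-w_i(\emptyset)^r\bigr)=(q^{-r}-1)\sum_{(i,j)\in\lambda}(q^{1-j}t^{i-1})^r
\]
gives the second assertion of (1). At $\lambda=\mu$, the single contributing tableau gives
\[
\prod_{(i,j)\in\mu}q^{-\mu_i}t^{i-1}\bigl(1-q^{\mu_i-j+1}t^{\mu'_j-i}\bigr)=a^{|\mu|}/k_\mu,
\]
so $J_\mu^0(\mu)=1$. Part (2) is a direct computation.

For (3), take the parameters generic. The left side has degree $|\mu|+1$ and vanishes at every $\lambda$ with $|\lambda|\le|\mu|$. Hence it is a combination of the $J_\nu$ with $|\nu|=|\mu|+1$. Comparing top terms, $a_{\mu\nu}$ is $k_{(1)}k_\mu/k_\nu$ times the coefficient of $P_\nu$ in $P_{(1)}P_\mu$. This does not involve $a$, and it is regular at our parameters.
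\end{proof}

\section{Quantum Shimura Operators}\label{sec:Sh}

\subsection{The Fischer pairing}
Let $W$ be a finite dimensional weight module of $\bL$. Regard $W\otimes\F_\chi$ as a $\bP^+$-module through $\pr$. As $\bL$-modules,
\[
\bU\otimes_{\bP^+}(W\otimes\F_\chi)\cong\bN^-\otimes W\otimes\F_\chi .
\]
We identify all these spaces, as $\chi$ varies, with $\bN^-\otimes W$. Then $\bU^-$ and the $E_i$ with $i\ne0$ act independently of $\chi$. By Eq.~\eqref{eqn:comm},
\begin{equation}\label{eqn:E0}
E_0(\xi\otimes w)=-(v-v^{-1})^{-1}(\partial_0\xi)(1\otimes w)+z\,Y(\xi\otimes w),
\end{equation}
where the operator $Y$ is independent of $\chi$. So every element of $\bU^-\bU^+$ acts by a polynomial in $z$. By its action \emph{at $z=0$} we mean the constant term of this polynomial.

Tensoring on the right with $\F_\chi$ does not affect $\bL$-linearity. Hence the action map $\bN^+\otimes\bN^-\otimes W\to\bN^-\otimes W$ is $\bL$-linear for every $\chi$, and so also at $z=0$. Taking $W$ trivial, we define an $\bL$-invariant pairing $\bN^+_d\otimes\bN^-_d\to\F$ by
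\[
\langle\eta,\xi\rangle=\eta(\xi\otimes1)\big|_{z=0}.
\]
Components of different degrees are declared orthogonal.

\begin{prop}\label{prop:pair}
At $z=0$, an element $\eta\in\bN^+$ acts on $\bN^-\otimes W$ by
\begin{equation}\label{eqn:z0}
\xi\otimes w\longmapsto\langle\eta,\xi^{(1)}\rangle\,\xi^{(2)}\otimes w .
\end{equation}
Moreover, the pairing is nondegenerate.
\end{prop}

\begin{proof}
By Eq.~\eqref{eqn:rad}, the part of $\uD\xi$ whose first factor has weight $-\alpha_0$ is $f_0\otimes\partial_0\xi$. So Eq.~\eqref{eqn:E0} proves the formula for $\eta=E_0$. Both the action and the formula define $\bL$-linear maps on $\bN_1^+\otimes\bN^-\otimes W$, and this module is generated by $E_0\otimes\bN^-\otimes W$. Hence the formula holds for all $\eta\in\bN^+_1$. By coassociativity it extends to products, and so to $\bN^+$.

Suppose the radical of the pairing in $\bN^-_d$ is nonzero, with $d>0$ minimal. It is an $\bL$-submodule, so it contains a nonzero weight vector $\xi$ killed by $\ad E_i$ for all $i\ne0$. By Eq.~\eqref{eqn:comm} and (Q1), $\partial_i\xi=0$ for $i\ne0$. Also $\partial_0\xi$ lies in the radical in degree $d-1$, so it vanishes. This contradicts (Q2). Since $\dim\bN_d^+=\dim\bN_d^-$, the pairing is nondegenerate.
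\end{proof}

\subsection{The multiplicity-free decomposition}
Let $W_\lambda$ be the deformation of $W_\lambda^{\mathrm{cl}}$.

\begin{prop}\label{prop:dec}
We have $\bN^+=\bigoplus_{\lambda\in\cP}W_\lambda$ and $\bN^-=\bigoplus_{\lambda\in\cP}W^*_\lambda$. If $\mu\subset\lambda$ is as in Proposition~\ref{prop:cl}(1), then $W^*_\lambda\subseteq W_\mu^*\bN^-_1$.
\end{prop}

\begin{proof}
By characters and (Q4), the composition factors of $\bN^+_d$ are the $W_\lambda$ with $|\lambda|=d$, each occurring once. The automorphism $\sigma$ exchanges $\bP^+$ and $\bP^-$. Hence the $\bL$-modules $\bN^\pm\cong\bU\otimes_{\bP^\mp}\F$ are $\sigma$-twists of each other. By Proposition~\ref{prop:pair}, $\bN^+_d$ is therefore isomorphic to its image under the exact contravariant functor $Q\mapsto(Q^\sigma)^*$. This functor preserves characters, so it fixes every simple module. Thus the socle and the top of $\bN^+_d$ are isomorphic. As no composition factor is repeated, $\bN^+_d$ is semisimple. The decomposition of $\bN^-$ follows by duality.

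For a submodule of $\bN^-_d$, intersect it with the lattice and reduce modulo $\hbar$. The result is the unique submodule of $\Uk(\nk^-)$ with the same character. The reduction of $W_\mu^*\bN_1^-$ contains the product of the reductions, hence $(W^{\mathrm{cl}}_\lambda)^*$. This gives the last assertion.
\end{proof}

\subsection{The operators}

\begin{defn}
For $\mu\in\cP$, choose homogeneous bases $\{\eta_r\}$ of $W_\mu$ and $\{\xi_r\}$ of $W_\mu^*$ with $\langle\eta_r,\xi_s\rangle=\delta_{rs}$. The \emph{quantum Shimura operator} is
\[
D_\mu=\sum_r\xi_r\eta_r\in\bU .
\]
\end{defn}

The tensor $\sum\xi_r\otimes\eta_r$ is $\bL$-invariant, so $D_\mu$ commutes with $\bL$. The algebra $\D_\chi$ is identified with the space of vectors of type $\chi$ in $\bU\otimes_\bL\F_\chi\cong\bN^-\otimes\bN^+\otimes\F_\chi$. By Proposition~\ref{prop:dec}, the elements $\sD_\mu=D_\mu\otimes1$ form a basis of $\D_\chi$.

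\begin{lem}\label{lem:filt}
We have $\sD_\mu\sD_\nu=\sum_{|\lambda|\le|\mu|+|\nu|}c^\lambda_{\mu\nu}(z)\sD_\lambda$, where $c_{\mu\nu}^\lambda\in\F[z]$. If $|\lambda|=|\mu|+|\nu|$, then $c^\lambda_{\mu\nu}$ is constant.
\end{lem}

\begin{proof}
Using Eq.~\eqref{eqn:comm}, write $D_\mu D_\nu$ as a sum of terms $\xi\eta K_{2\beta}$ with $\xi\in\bU^-$, $\eta\in\bU^+$ and $\beta\ge0$. A factor $K_0^2$ is created only when a factor $E_0$ is lost, so $\deg\eta+\deg\beta\le|\mu|+|\nu|$. On $1\in\F_\chi$ the element $K_{2\beta}$ acts by $z^{\deg\beta}$. By Eq.~\eqref{eqn:PBW}, the image of $\xi\eta\otimes1$ in $\bN^-\otimes\bN^+$ has the same degrees as $\xi$ and $\eta$, and it does not depend on $\chi$.
\end{proof}

\section{Generalized Verma Modules}\label{sec:GVM}

\subsection{Eigenvalues}
For $\lambda\in\cP$ let $I_\lambda=\bU\otimes_{\bP^+}(W_\lambda\otimes\F_\chi)$. By Proposition~\ref{prop:dec}, its vectors of type $\chi$ form a line. This line is spanned by an invariant tensor $\omega_\lambda\in W_\lambda^*\otimes W_\lambda$, which is independent of $\chi$. Hence
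\[
D_\mu\omega_\lambda=e_\mu(\lambda)\,\omega_\lambda,\qquad e_\mu(\lambda)\in\F[z]=\F[A].
\]
Let $b_\mu(\lambda)$ be the constant term of $e_\mu(\lambda)$, and let $\pi_\mu$ be the projection of $\bN^-$ onto $W_\mu^*$. By Eq.~\eqref{eqn:z0},
\begin{equation}\label{eqn:b}
\pi_\mu(\xi^{(1)})\,\xi^{(2)}=b_\mu(\lambda)\,\xi\qquad\text{for }\xi\in W_\lambda^* .
\end{equation}
In particular $b_\mu(\mu)=1$.

\begin{lem}\label{lem:van}
If $|\lambda|\le|\mu|$ and $\lambda\ne\mu$, then $e_\mu(\lambda)=0$.
\end{lem}

\begin{proof}
The map $\eta\mapsto\eta\,\omega_\lambda$ is $\bL$-linear from $W_\mu$ to $\bN^-_{|\lambda|-|\mu|}\otimes W_\lambda$. The target is $0$ or $W_\lambda$, so the map is zero.
\end{proof}

\subsection{A binomial identity}
The antipode $\uS$ acts on $W_\lambda^*$ by a scalar $s_\lambda$.

\begin{lem}\label{lem:s}
We have $s_\lambda=\prod_{(i,j)\in\lambda}(-q^{1-j}t^{i-1})$.
\end{lem}

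\begin{proof}
Let $\xi\in W_\lambda^*$ be a highest weight vector, of weight $-\beta$. By Eq.~\eqref{eqn:comm}, $\partial_i\xi=0$ for $i\ne0$. By coassociativity, applying $\partial_i$ to the $\bU^-$-part of the first factor of $(\pr\otimes1)\Delta\xi$ gives $(\pr\otimes1)\Delta(\partial_i\xi)=0$. So (Q2) shows that $(\pr\otimes1)\Delta\xi=K_\beta\otimes\xi$. Now Eq.~\eqref{eqn:rad} gives $S\xi=s_\lambda K_{-\beta}\xi$, and hence
\[
S^2\xi=s_\lambda^2K_{-\beta}\xi K_\beta=s_\lambda^2v^{(\beta,\beta)}\xi .
\]
On the other hand $S^2f_i=v^{(\alpha_i,\alpha_i)}f_i$, so $S^2\xi=v^{(2\rho,\beta)}\xi$. A module and its dual have the same Casimir eigenvalue, so $(\beta,\beta-2\rho_\kk)=c_\lambda$. By Eq.~\eqref{eqn:rho} and Proposition~\ref{prop:cl}(2),
\[
s_\lambda^2=v^{c|\lambda|-c_\lambda},\qquad\text{and so}\qquad s_\lambda=\pm v^{-\kappa n(\lambda')+\tau n(\lambda)} .
\]
Modulo $\hbar$, the trace of $\uS$ on each weight space is the trace of the classical antipode. The characters of the $W_\lambda^*$ are linearly independent. So by Proposition~\ref{prop:cl}(3) the sign is $(-1)^{|\lambda|}\varepsilon^{n(\lambda)}$.
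\end{proof}

\begin{prop}\label{prop:binom}
For $\lambda\in\cP$ and an indeterminate $u$,
\[
\sum_{\mu\in\cP}s_\mu u^{|\mu|}\,b_\mu(\lambda)=\prod_{(i,j)\in\lambda}\bigl(1-uq^{1-j}t^{i-1}\bigr).
\]
\end{prop}

\begin{proof}
Let $\uS_u$ be the operator equal to $u^d\uS$ on $\bN^-_d$, and put $\Phi=\mathsf m(\uS_u\otimes1)\uD$. By Eq.~\eqref{eqn:b}, the left side is the eigenvalue $\varphi_\lambda$ of $\Phi$ on $W_\lambda^*$.

Let $\xi\in\bN^-$ and $x\in\bN_1^-$. Since $x$ is primitive,
\[
\uD(\xi x)=\xi^{(1)}\otimes\xi^{(2)}x+(\mathsf m\otimes1)(1\otimes\Psi)(\uD\xi\otimes x).
\]
Apply $\mathsf m(\uS_u\otimes1)$. The first term gives $\Phi(\xi)x$. For the second, use $\uS_u\mathsf m=\mathsf m\Psi(\uS_u\otimes\uS_u)$, the fact that $\uS_u=-u$ on $\bN^-_1$, and the naturality of $\Psi$. It gives
\[
-u\,\mathsf m(\mathsf m\otimes1)(\Psi\otimes1)(1\otimes\Psi)\bigl(\uS_u\xi^{(1)}\otimes\xi^{(2)}\otimes x\bigr)=-u\,\mathsf m\Psi\bigl(\Phi(\xi)\otimes x\bigr).
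\]
Now let $\xi\in W_\mu^*$. Then $\uS(\xi x)=-s_\mu\,\mathsf m\Psi(\xi\otimes x)$. Therefore
\[
\Phi=\varphi_\mu\,(1+u\,s_\mu^{-1}\uS)\qquad\text{on }W_\mu^*\bN_1^- .
\]
Take $\mu\subset\lambda$ as in Proposition~\ref{prop:dec}, and let $(i,j)$ be the removed box. By Lemma~\ref{lem:s},
\[
\varphi_\lambda=\varphi_\mu(1+us_\lambda/s_\mu)=\varphi_\mu(1-uq^{1-j}t^{i-1}).
\]
The result follows by induction, since $\varphi_\emptyset=1$.
\end{proof}

\subsection{The first operator}

\begin{prop}\label{prop:first}
For all $\lambda\in\cP$ we have $e_{(1)}(\lambda)=B^*(\lambda)-AB(\lambda)$.
\end{prop}

\begin{proof}
By Eq.~\eqref{eqn:E0}, $e_{(1)}(\lambda)$ has degree at most one in $A$. The coefficient of $u$ in Proposition~\ref{prop:binom} gives its constant term. Thus $e_{(1)}(\lambda)=B^*(\lambda)-AB'(\lambda)$ for some $B'(\lambda)\in\F$.

\textit{Step 1.} We show that $e_{(1)}((1))=1-A$. Write $\omega=\omega_{(1)}$. By Schur's lemma there is a polynomial $g(z)$ such that $\eta\,\omega=g(z)(1\otimes\eta)$ for all $\eta\in\bN_1^+=W_{(1)}$. The vector $\omega$ is killed by the $E_i$ with $i\ne0$, and by $\bN^+_d$ for $d>1$. Also $\bU^-$ acts independently of $\chi$. By Eq.~\eqref{eqn:PBW}, each of $D_{(1)}\omega$ and $(\Omega-1)\omega$ is therefore $g(z)$ times a vector independent of $\chi$.

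Let $\gamma$ be the highest weight of $W_{(1)}$. Then $I_{(1)}$ has highest weight $\gamma+\chi$, and $\omega$ has weight $\chi$. By (Q3) and Eq.~\eqref{eqn:rho},
\[
\Omega\,\omega=v^{(\gamma,\gamma+2\rho+2\chi)}\omega=v^{2c}z\,\omega=A\omega .
\]
So $e_{(1)}((1))$ is a constant multiple of $A-1$. Its constant term is $1$, which proves the claim.

\textit{Step 2.} Fix $\chi$ with $A\ne1$. The bar involution preserves $\bL$, $\bP^\pm$ and the degree. Hence $\overline{D_{(1)}}$ commutes with $\bL$ and lies in $\bN^-_1\bN^+_1\bL$. So $\overline{D_{(1)}}\otimes1=h\,\sD_{(1)}$ for some $h\in\F$.

Twisting by the bar involution preserves weights, so it preserves the simple module $W_\lambda\otimes\F_\chi$. Consequently there is a bijection $\iota$ of $I_\lambda$ with $\iota(xm)=\bar x\,\iota(m)$ for $x\in\bU$. It preserves the line $\F\omega_\lambda$, so $\overline{D_{(1)}}$ acts on this line by $\overline{e_{(1)}(\lambda)}$. Hence $\overline{e_{(1)}(\lambda)}=h\,e_{(1)}(\lambda)$ for all $\lambda$. By Step 1, $h=(1-A^{-1})/(1-A)=-A^{-1}$. Thus
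\[
\overline{B^*(\lambda)}-A^{-1}\overline{B'(\lambda)}=B'(\lambda)-A^{-1}B^*(\lambda).
\]
This holds for infinitely many $A$, so $B'(\lambda)=\overline{B^*(\lambda)}=B(\lambda)$.
\end{proof}

\section{Type BC Interpolation Polynomials}\label{sec:BC}

Write $\cP_d=\{\lambda\in\cP:|\lambda|\le d\}$. The set $\cP$ is closed under removing boxes. So by Theorem~\ref{thm:Ok}, $J_\nu$ vanishes on $\cP$ whenever $\nu\notin\cP$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We show that $e_\mu(\lambda)=J_\mu(\lambda)$ in $\F[A]$. Fix a large $d_0$ and regard all functions as functions on $\cP_{d_0}$. Take $\ell=2$ in Cases III and VII, and $\ell=d_0$ otherwise.

\textit{Step 1.} We first compare constant terms. Let $\mathcal F_d$ be the span of the $b_\mu$ with $\mu\in\cP_d$. By Lemma~\ref{lem:van} and $b_\mu(\mu)=1$, an element of $\mathcal F_d$ is determined by its values on $\cP_d$.

Lemma~\ref{lem:filt} gives $e_\mu e_\nu=\sum c^\lambda_{\mu\nu}(z)e_\lambda$. Taking constant terms, we get $\mathcal F_d\mathcal F_{d'}\subseteq\mathcal F_{d+d'}$. By Proposition~\ref{prop:binom}, $\mathsf e_r\in\mathcal F_r$. So $J^0_\mu\in\mathcal F_{|\mu|}$ by Lemma~\ref{lem:J}(1). On $\cP_{|\mu|}$, both $J^0_\mu$ and $b_\mu$ equal the indicator function of $\mu$. Hence
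\begin{equation}\label{eqn:cap}
b_\mu=J^0_\mu .
\end{equation}

\textit{Step 2.} Let $\mu\in\cP_{d_0-1}$. By Lemma~\ref{lem:filt}, the function $(e_{(1)}-e_{(1)}(\mu))e_\mu$ is a combination of the $e_\nu$ with $|\nu|\le|\mu|+1$. It vanishes on $\cP_{|\mu|}$. Over $\F(A)$ the matrix $(e_\nu(\lambda))$ is triangular with nonzero diagonal, so only terms with $|\nu|=|\mu|+1$ occur. By Lemma~\ref{lem:filt} their coefficients do not depend on $A$, and they can be computed at $A=0$. Now Eq.~\eqref{eqn:cap} and Lemma~\ref{lem:J}(3) show that they are the $a_{\mu\nu}$.

Also $e_{(1)}=J_{(1)}$, by Proposition~\ref{prop:first} and Lemma~\ref{lem:J}(2). Fix $\lambda\in\cP_{d_0}$. We conclude that both families $y_\mu=e_\mu(\lambda)$ and $y_\mu=J_\mu(\lambda)$ satisfy
\begin{equation}\label{eqn:rec}
\bigl(J_{(1)}(\lambda)-J_{(1)}(\mu)\bigr)\,y_\mu=\sum_{\nu\in\cP,\;|\nu|=|\mu|+1}a_{\mu\nu}\,y_\nu\qquad(\mu\in\cP,\ |\mu|<|\lambda|).
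\end{equation}
Both families also vanish when $|\mu|\ge|\lambda|$ and $\mu\ne\lambda$.

\textit{Step 3.} We claim that $B(\lambda)\ne B(\mu)$ for $|\mu|<|\lambda|$. In Cases I--V this holds because $B(\lambda)\equiv|\lambda|$ modulo $\hbar$. In Cases VI and VII, use
\[
(q-1)B(\lambda)+\sum_{i\le\ell}t^{1-i}=\sum_{i\le\ell}(-1)^{i-1}v^{\kappa\lambda_i-\tau(i-1)} .
\]
In Case VI the exponents $\lambda_i-i+1$ are strictly decreasing. In Case VII the two exponents $2\lambda_1$ and $2\lambda_2-M$ are distinct, by the condition on $M$, and they carry opposite signs. The powers $v^x$ are linearly independent over $\C$. So in both cases $B(\lambda)$ determines $\lambda$, and the claim follows.

Thus the factor on the left of Eq.~\eqref{eqn:rec} is nonzero in $\F(A)$. Each of the two families is therefore determined by its entry $y_\lambda$, and they are proportional. Both have $y_\emptyset=1$, so they are equal.
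\end{proof}

\begin{cor}
We have $D_\mu\omega_\lambda=0$ unless $\mu\subseteq\lambda$. For every $\chi$ the algebra $\D_\chi$ is commutative, and its structure constants in the Shimura basis are those of the polynomials $k_\mu P^*_\mu$ with indices in $\cP$.
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:Ok}. The functions $e_\mu=J_\mu$ are linearly independent over $\F(A)$, so their products determine the polynomials $c^\lambda_{\mu\nu}(z)$.
\end{proof}

\section{The Harish-Chandra Isomorphism and the Center}\label{sec:HC}

In this section we are in Cases I--V, and we put $\theta=\tau/\kappa$. Consider the functions
\[
p_r(\lambda)=\sum_i\bigl(x_i(\lambda)^r+x_i(\lambda)^{-r}-x_i(\emptyset)^r-x_i(\emptyset)^{-r}\bigr),\qquad r\ge1 .
\]
Let $\mathcal R_d$ be the space of polynomials in the $p_r$ of degree at most $d$, where $\deg p_r=r$. Outside Case III, Theorem~\ref{thm:Ok} with $\ell\ge d$ shows that the $J_\mu$ with $|\mu|\le d$ form a basis of $\mathcal R_d$. The expression of $J_\mu$ through the $p_r$ is unique, hence independent of $\ell$. Its coefficients are Laurent polynomials in $a$.

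\subsection{The image}
To $\lambda\in\cH(k,l)$ we attach the point
\begin{equation}\label{eqn:XY}
X_i=aq^{\lambda_i}t^{1-i}\quad(i\le k),\qquad Y_j=aq^{j-\frac12}t^{\frac12-\max(\lambda'_j,k)}\quad(j\le l).
\end{equation}
These points are Zariski dense. Indeed, $q$ is not a root of unity, and neither is $t$ when $l>0$.

We use the following theorem of Sergeev and Veselov \cite[Theorem~2 and its proof]{SV}. Let $\theta\notin\mathbb Q_{\le0}$. Consider the complex polynomials, homogeneous of degree $d$, that are symmetric in $X$ and in $Y$ and satisfy $(\partial_{X_1}+\theta\,\partial_{Y_1})f=0$ on $X_1=Y_1$. This space is spanned by products of the sums $\sum X_i^r-\theta^{-1}\sum Y_j^r$, and its dimension is the number of $\lambda\in\cH(k,l)$ with $|\lambda|=d$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In Case III the $P^*_\mu$ form a basis of $\sS_{2,0}$, so the result follows at once from Theorem~\ref{thm:A}. In the other cases $\theta\notin\mathbb Q_{\le0}$. Let $\sS_d\subseteq\sS_{k,l}$ consist of the elements of degree at most $d$ in the $X_i+X_i^{-1}$ and $Y_j+Y_j^{-1}$.

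\textit{Step 1.} Sum the contributions to $p_r(\lambda)$ of the boxes below row $k$, column by column. This shows that, on $\cP$,
\[
p_r=\sum_i(X_i^r+X_i^{-r})-\frac{q^{r/2}-q^{-r/2}}{t^{r/2}-t^{-r/2}}\sum_j(Y_j^r+Y_j^{-r})+\text{constant}.
\]
The right side satisfies Eq.~\eqref{eqn:quasi}. So restriction to $\cP$ maps $\mathcal R_d$ onto a subspace $\mathcal R'_d\subseteq\sS_d$. By Theorem~\ref{thm:A} and density, the eigenvalues define an algebra homomorphism $\gamma_\chi:\D_\chi\to\sS_{k,l}$. It maps the span of $\{\sD_\mu:\mu\in\cP_d\}$ onto $\mathcal R_d'$.

\textit{Step 2.} Modulo $\hbar$, the top term of $p_r$ is $\sum X_i^r-\theta^{-1}\sum Y_j^r$. Hence $\dim\mathcal R'_d\ge|\cP_d|$. The top term of any element of $\sS_{k,l}$ again satisfies Eq.~\eqref{eqn:quasi}. After division by $\hbar$, this linear condition reduces modulo $\hbar$ to $(\kappa\,\partial_{X_1}+\tau\,\partial_{Y_1})f=0$ on $X_1=Y_1$. The dimension of a space of solutions cannot decrease under reduction, so $\dim\sS_d\le|\cP_d|$.

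Therefore $\mathcal R'_d=\sS_d$, and this space has dimension $|\cP_d|$. So $\gamma_\chi$ is bijective.
\end{proof}

\subsection{Central lifts}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $Q$ be the natural module of $\gk$. The sum $\sum_\nu(\sdim Q_\nu)e^{r\nu}$ is a polynomial in the supercharacters of the symmetric powers of $Q$. By (Q3) and (Q4), there is a central element $C_r$ that acts on a module of highest weight $\Lambda$ by $\sum_\nu(\sdim Q_\nu)v^{2r(\Lambda+\rho,\nu)}$.

We compute this scalar on $I_\lambda$. It is unchanged by odd reflections, so we may use the standard Borel subalgebras of $\kk$. For a function $G$ and a number $b$, put
\[
\Sigma_\lambda(G;b)=\sum_{(i,j)\in\lambda}\Bigl(G\bigl(b+j-i+\tfrac12\bigr)-G\bigl(b+j-i-\tfrac12\bigr)\Bigr),
\]
and let $G_\pm(x)=v^{\pm2rx}$. Adding a box to the diagram of a tensor module changes one coordinate of its highest weight, and so contributes one term of such a sum.

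In Case I, write $\chi=\chi_1\operatorname{str}_{V_1}+\chi_2\operatorname{str}_{V_2}$, so that $(\chi,\alpha_0)=\chi_1-\chi_2$. The eigenvalue of $C_r$ on $I_\lambda$, minus its eigenvalue on $I_\emptyset$, is
\[
\Sigma_\lambda\bigl(G_+;\tfrac M2+\chi_1\bigr)+\Sigma_\lambda\bigl(G_-;\tfrac M2-\chi_2\bigr)=v^{r(\chi_1+\chi_2)}p_r(\lambda).
\]
In Case II, write $\chi=\chi_1\operatorname{str}_V$, so that $(\chi,\alpha_0)=2\chi_1$. The difference is now
\[
\Sigma_{2\lambda}\bigl(G_++G_-;M+\tfrac12+\chi_1\bigr)=p_r(\lambda).
\]
In both cases the equality follows by telescoping along rows.

Since $J_\mu$ is a polynomial in the $p_r$, some polynomial $Z_\mu$ in the $C_r$ acts on every $I_\lambda$ by $J_\mu(\lambda)$. Its coefficients are Laurent polynomials in the $v^{\chi_i}$. Write $Z_\mu\otimes1-\sD_\mu=\sum_\nu g_\nu\sD_\nu$. The sum is finite, and the $g_\nu$ are again Laurent polynomials in the $v^{\chi_i}$. By Theorem~\ref{thm:A}, $\sum g_\nu e_\nu=0$ for all $\chi$. The $e_\nu$ are linearly independent over the field of rational functions in the $v^{\chi_i}$. Hence all $g_\nu$ vanish, and $Z_\mu\otimes1=\sD_\mu$ for every $\chi$.
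\end{proof}

\appendix

\section{The classical data}\label{app}

We prove Proposition~\ref{prop:cl}. Two general observations shorten the work. First, $\Uk(\nk^+)$ is generated in degree one. So, once the decomposition is known, each $W_\lambda^{\mathrm{cl}}$ with $\lambda\neq\emptyset$ lies in some $W_\mu^{\mathrm{cl}}W^{\mathrm{cl}}_{(1)}$, and for (1) we need only check that $\mu\subset\lambda$. The difference of the highest weights, $\Lambda_\lambda-\Lambda_\mu$, is then a weight of $W^{\mathrm{cl}}_{(1)}$. Second, symmetrization identifies $\Uk(\nk^+)$ with $S(\nk^+)$ as a $\kk$-module, and the antipode becomes $(-1)^r$ on $S^r(\nk^+)$. This proves (3) in Cases I--V.

\subsection*{Cases I, II, VI}
Normalize the form so that the even weights of $V$ have square length $1$. The decompositions are
\[
S(V_1\otimes V_2^*)=\bigoplus V_1^\lambda\otimes(V_2^\lambda)^*,\qquad S(S^2V)=\bigoplus V^{2\lambda},\qquad S(V\oplus\Lambda^2V)=\bigoplus V^\lambda .
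\]
These are the Cauchy and Littlewood identities for Schur functors; see \cite{CW}. The module $V^\lambda$ of $\gl(m|n)$ is nonzero exactly for $\lambda\in\cH(m,n)$. It is then simple, with Casimir eigenvalue $(m-n)|\lambda|+2n(\lambda')-2n(\lambda)$. This gives (2), and the Pieri rule gives (1).

In Case VI, $V^\lambda$ lies in $S^r(V)\otimes S(\Lambda^2V)$, where $r$ is the number of odd columns of $\lambda$. Its degree in $S(\nk^+)$ is therefore $|\lambda|-\sum_j\lfloor\lambda'_j/2\rfloor$. This is congruent to $|\lambda|+n(\lambda)$ modulo $2$, which gives (3).

\subsection*{Cases III, VII}
Let $\epsilon_0$ be the weight of the central factor on $V\subseteq\nk^+$, and let $\epsilon_1$ be the even highest weight of $V$. Both have square length $1$. Put $l=\lambda_1-\lambda_2$.

In Case III, $W^{\mathrm{cl}}_\lambda$ is the space of harmonics of degree $l$ times the $\lambda_2$-th power of the quadratic invariant. Under our conditions these modules are simple and exhaust $S(V)$; see \cite{Co} or \cite[Theorem~1.4]{SSS}.

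In Case VII, $W^{\mathrm{cl}}_\lambda$ is $S^lV$ times the $\lambda_2$-th power of the center of $\nk^+$. Its degree in $S(\nk^+)$ is $\lambda_1$, which gives (3). To see that $S^lV$ is simple, view $S(V)$ as functions on $V^*$, and let $x\in V$ have weight $\epsilon_1$. The Heisenberg nilradical of the stabilizer of $\C x$ acts transitively on each affine hyperplane $x=\text{const}\ne0$. So $x^l$ is the only highest weight vector of $S^lV$ up to scalar. The socle is thus simple and occurs once as a composition factor. Since $S^lV$ is self-dual, it is simple.

In both cases $\Lambda_\lambda=|\lambda|\epsilon_0+l\epsilon_1$. The difference $\Lambda_\lambda-\Lambda_\mu$ must be $\epsilon_0\pm\epsilon_1$, which gives (1). The Casimir eigenvalues are $|\lambda|^2+l(l+M-2)$ and $|\lambda|^2+l(l+M)$ respectively, which gives (2).

\subsection*{Case IV}
The even roots $2\epsilon_1,2\epsilon_2,2\epsilon_3$ have square lengths $2,-2\theta,2\theta-2$. The weights of $\nk^+$ are $2\epsilon_1$, $2\epsilon_2$ and $\epsilon_1+\epsilon_2\pm\epsilon_3$. Take $2\epsilon_3$ and $\beta_\pm=\epsilon_1-\epsilon_2\pm\epsilon_3$ as the positive roots of $\kk$, so that $\rho_\kk=-\epsilon_1+\epsilon_2+\epsilon_3$. For $\lambda=(r,1^s)$ put $\Lambda_\lambda=2r\epsilon_1+2s\epsilon_2$. Then
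\[
\operatorname{ch}S(\nk^+)=1+\sum_{r\ge1,\;s\ge0}e^{\Lambda_\lambda}(1+e^{-\beta_+})(1+e^{-\beta_-}),
\]
and the summands are characters of Kac modules. The numbers $(\Lambda_\lambda+\rho_\kk,\beta_\pm)$ are $r-1+(s+1)\theta$ and $r+s\theta$, which are nonzero. So these Kac modules are typical, hence simple and split. The difference $\Lambda_\lambda-\Lambda_\mu$ must be $2\epsilon_1$ or $2\epsilon_2$, which gives (1). Finally $c_\lambda=2r(r-1)-2\theta s(s+1)$, which is (2).

\subsection*{Case V}
Take $(\epsilon_i,\epsilon_j)=\delta_{ij}$ and $(\delta,\delta)=-3$. The weights of $\nk^+$ are
\[
\epsilon_1,\quad\epsilon_1\pm\epsilon_2,\quad\epsilon_1\pm\epsilon_3,\quad\delta,\quad\tfrac12(\epsilon_1+\delta\pm\epsilon_2\pm\epsilon_3).
\]
Take $\frac12(\epsilon_1-\delta\pm\epsilon_2\pm\epsilon_3)$ as the odd positive roots of $\kk$, so that $\rho_\kk=-\epsilon_1+\frac32\epsilon_2+\frac12\epsilon_3+\delta$. The decomposition is Case V of \cite[Theorem~1.4]{SSS}. In these coordinates the highest weights are
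\[
\Lambda_\lambda=\lambda_1(\epsilon_1+\epsilon_2)+\lambda_2(\epsilon_1-\epsilon_2)+s\delta,\qquad\lambda=(\lambda_1,\lambda_2,1^s).
\]
The difference $\Lambda_\lambda-\Lambda_\mu$ must be $\epsilon_1\pm\epsilon_2$ or $\delta$, which gives (1). Finally
\[
c_\lambda=3|\lambda|+2\lambda_1(\lambda_1-1)+2\lambda_2(\lambda_2-1)-6\lambda_2-3s(s+3),
\]
which is (2). \qed

\end{document}
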